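# Back flow for all initial data in the unsteady Prandtl equations: explicit criteria and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhu proved that a monotone unsteady Prandtl layer under an adverse pressure gradient develops back flow if a certain integral of the initial datum is large. We give explicit conditions on the outer flow alone that force back flow for all monotone initial and inflow data, within a time independent of the data. For steady outer flows we find the sharp condition. If a steady layer separates under a slightly weaker pressure gradient, then every unsteady layer with the same inflow reverses in bounded time. Thus the threshold for back flow from all initial data is exactly the threshold for steady separation.

## 1. Introduction

Let $R=[0,T]\times[0,L]$, let $U\in C^1(R)$ be positive, and let $p=\partial_xP=-U_t-UU_x$ be the pressure gradient. We consider
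$$
u_t+uu_x+vu_y-u_{yy}=-p,\qquad v=-\int_0^yu_x\,dy',\qquad u|_{y=0}=0 \tag{1}
$$
on $R\times[0,\infty)$. Write $\omega=u_y$, $\tau=\omega|_{y=0}$, $u_0=u|_{t=0}$ and $\bar U=\max_RU$.

A *solution on $R$* is a classical solution in the following sense:

- $u\in C^1$, and $\omega_t,\omega_y$ are continuous on $R\times[0,\infty)$;
- $\omega_x,\omega_{yy}$ are continuous where $x,y>0$;
- $u\to U$ and $\omega\to0$ as $y\to\infty$, uniformly on $R$.

It has *monotone data* if $\omega>0$ for all $y\ge0$ on $\{t=0\}\cup\{x=0\}$. It is *attached* if $\omega>0$ on $R\times(0,\infty)$; the wall shear $\tau$ may then vanish, but it cannot be negative. For an increasing profile, the Crocco function $w(t,x,s)$, $0\le s<U$, is the value of $\omega$ at the height where $u=s$.

### Previous results

To my knowledge, the best result on back flow for (1) is the theorem of Wang and Zhu [13]. For monotone data and $p>0$, they prove that the first zero of $\omega$ lies on the wall. They also prove that such a zero appears before time $T$ if
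$$
\mathcal G:=\int_0^L\!\!\int_0^\infty\frac{(L-x)^{3/2}\,\partial_yu_0}{\sqrt{(\partial_yu_0)^2+u_0^2}}\,dy\,dx\ \ge\ C_*(L,T,U,p). \tag{2}
$$
As noted in [12], this concerns solutions that stay classical up to time $T$.

For $p\le0$, monotone solutions are global [14, 15]. For $U\equiv1$, regularity up to the wall and stability of Blasius-like steady states are proved in [4] and [3]. Separation for the *steady* equations is established in [1, 2, 5, 8]. Those results rely on von Mises variables, which do not reduce the unsteady problem to a local equation.

### New results

The first theorem removes the sign condition on $p$ from the first part of [13].

**Theorem 1.** *Let $u$ be a solution with monotone data, with $p$ of any sign. If $\tau\ge0$ on $R$, then $u$ is attached, and $u_{yy}=p>0$ at every zero of $\tau$.*

Suppose a solution with monotone data is not attached. By Theorem 1, $\tau<0$ somewhere, so $u$ takes negative values. Applying the theorem up to the first zero of $\tau$ gives $(t^*,x^*)\in(0,T)\times(0,L]$ with
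$$
\tau(t^*,x^*)=0,\qquad u_{yy}(t^*,x^*,0)>0,\qquad \omega>0\ \text{ for } t<t^*.
$$
This is the conclusion of [13], together with actual reversal of the flow. We then say that *back flow occurs in $R$*.

**Theorem 2 (explicit criteria).** *Let $p\ge0$ on $R$, and let $\mu>0$. A solution on $R$ cannot be attached in any of the following cases.*

*(a) We have $p\ge\mu$ on $[0,T]\times[x_0,x_0+\ell]\subset R$, and*
$$
\mu^3\,\ell\,x_0^2\ge\tfrac34\bar U^6,\qquad T\ge x_0/\bar U+\sqrt{2\ell/\mu}.
$$

*(b) We have $U=U(x)$, $p\ge\mu$, $T$ exceeds a constant depending only on $U$, and*
$$
\int_0^L|U'|\sqrt{x\,(U^2-U(L)^2)}\,dx>2\,U(0)\,U(L)\sqrt L .
$$

*(c) We have $p\ge\mu$, $\omega\le M$ on $\{t=0\}\cup\{x=0\}$, $L\ge3M^4/\mu^3$ and $T\ge\sqrt6\,M^2/\mu^2$.*

*(d) We have $p\ge\mu$ and, with $b_0(x)=\min\{\mu T,\sqrt{2\mu(L-x)}\}$,*
$$
\int_0^L\!\!\int_0^\infty(b_0-u_0)_+\,dy\,dx>\bar U\sqrt{2T}\,\bigl(L+\bar UT/3\bigr).
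$$

*Condition (2), with an explicit $C_*$, implies (d).*

Cases (a) and (b) assume nothing about the data. Case (b) applies whenever a steady outer flow decelerates to a stagnation point and $L$ is close enough to that point. Case (a) has the form of Stratford's heuristic criterion for steady separation [11], with a larger constant. The theorem can be applied on any subrectangle, so the gradient need only be adverse there.

We turn to the main result. A *steady flow separating at $x_s$* is a function $u^\circ(x,y)$ with the following properties. It is a solution on $0\le x\le x'$ for every $x'<x_s$, its outer velocity $U^\circ\in C^1[0,x_s]$ is positive, $u^\circ_y>0$ for $y\ge0$, and $\liminf_{x\uparrow x_s}\tau^\circ(x)=0$. Its pressure gradient and Crocco function are denoted by $p^\circ$ and $w^\circ$.

**Theorem 3 (steady separation forces unsteady back flow).** *Let $U=U(x)$, with $p>0$ on $[0,L]$. Let $u^\circ$ be a steady flow separating at $x_s\le L$, and suppose*
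$$
U(0)\le U^\circ(0),\qquad 0<p^\circ\le p\ \text{ on }[0,x_s],\qquad p^\circ(x_s)<p(x_s).
$$
*Then there is $T<\infty$, depending only on $U$ and $u^\circ$, such that no solution on $[0,T]\times[0,L]$ whose inflow satisfies*
$$
w(t,0,s)\le w^\circ(0,s)\qquad(0\le s<U(0)) \tag{3}
$$
*is attached. In particular, back flow occurs before time $T$ for every monotone initial datum.*

Condition (3) holds if the two inflows coincide. To state the resulting thresholds, call $u_1\in C_b^{3,\alpha}[0,\infty)$ an *Oleinik profile* if
$$
u_1(0)=0,\qquad u_1'>0,\qquad u_1(\infty)=U(0),\qquad u_1''(y)-p(0)=O(y^2).
$$
For smooth $p>0$, the steady solution with inflow $u_1$ either exists on $[0,L]$ with $\omega>0$, or separates at some $x_s\le L$ (see §6).

**Corollary 4 (fixed inflow).** *Let $U_\kappa$, with $\kappa$ in an open interval, be smooth positive steady outer flows on $[0,L]$ with $p_\kappa>0$. Suppose that $p_\kappa(x)$ is strictly increasing in $\kappa$ for each $x>0$, and that $u_1$ is an Oleinik profile for all $\kappa$. Then there is $\kappa_c$, possibly an endpoint, such that for the inflow $u_1$:*

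- *if $\kappa<\kappa_c$, the steady solution has $\omega>0$ on $[0,L]$, so some monotone initial datum never produces back flow;*
- *if $\kappa>\kappa_c$, the steady solution separates at some $x_s(\kappa)\le L$, and every monotone initial datum produces back flow before a time $T(\kappa)$.*

*For all but countably many $\kappa>\kappa_c$, the critical length is exactly $x_s(\kappa)$. That is, back flow in bounded time for all monotone initial data holds on $[0,\ell]$ if $x_s(\kappa)<\ell\le L$, and fails if $\ell<x_s(\kappa)$.*

**Corollary 5 (arbitrary inflow).** *Fix $U_0>0$ and a smooth positive function $p_1$ on $[0,L]$. Let $U_\kappa^2=U_0^2-2\kappa\int_0^xp_1$, where $0<\kappa<\bar\kappa=U_0^2/(2\int_0^Lp_1)$. There is $\kappa_*\in(0,\bar\kappa)$ such that:*

- *if $\kappa<\kappa_*$, there is a steady solution with $\omega>0$ on $[0,L]$;*
- *if $\kappa>\kappa_*$, back flow occurs before a time $T(\kappa)$ for all monotone initial data and all monotone, possibly time-dependent, inflow data.*

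**Scope.** The results bound the lifespan of an attached classical solution. As in [13], the back flow point is obtained for solutions that are classical on the time interval considered; I do not prove continuation through that point. The time in Theorem 3 is not explicit. The threshold values themselves are left undecided; marginal separation [7, 10] is expected to matter there.

**Method.** Theorem 2 combines a Bernstein-type bound on $\omega$ with a momentum identity. For Theorem 3, we take the upper envelope in time of long-lived attached solutions, using the conservation form of Crocco's equation employed in [14]. The envelope satisfies a steady differential inequality. After one integration, this inequality allows different pressure gradients to be compared. A contradiction then comes from barriers modelled on the zero-shear profile $u=qy^2/2$.

## 2. Maximum principles

Let $\mathcal L=\partial_t+u\partial_x+v\partial_y-\partial_y^2$. Then
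$$
\mathcal Lu=-p,\qquad \mathcal L\omega=0,\qquad \omega_y|_{y=0}=p .
$$

**Lemma 6.** *Let $u\ge0$ on $R\times[0,Y]$, where $Y\le\infty$. Let $f,f_y$ be continuous there, with $\mathcal Lf\le0$ classically where $t,x,y>0$. Suppose $f\le0$ at $t=0$, at $x=0$ and at $y=Y$ (as a uniform upper limit if $Y=\infty$). Suppose that at each wall point either $f\le0$ or $f_y\ge0$. Then $f\le0$.*

*Proof.* Let $h=-(1-y)_+^3$, $C>\sup|\mathcal Lh|$ and $F=f+\varepsilon(h-Ct)$. If $F$ is positive somewhere, it has a positive maximum at a point with $t,x>0$ and $y<Y$. This point is not on the wall, since there we would have $f>0$ and hence $F_y\ge3\varepsilon$. So $F_t\ge0$, $uF_x\ge0$, $F_y=0$ and $F_{yy}\le0$ at that point. This contradicts $\mathcal LF<0$. Now let $\varepsilon\to0$. ∎

**Proof of Theorem 1.** Let $t_1\in[0,T]$ be maximal such that $\omega\ge0$ for $t\le t_1$. Then $u\ge0$ for $t\le t_1$.

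Fix $Y>0$ and $k>\max_{y\le Y}|v|$. Choose $g\in C^2[0,Y]$, positive in $(0,Y)$, equal to $e^{ky}-1$ near $0$ and to $e^{k(Y-y)}-1$ near $Y$. Near the endpoints $\mathcal Lg\le0$, and elsewhere $g$ is bounded below. Hence $\mathcal L(e^{-Nt}g)\le0$ for large $N$. For small $\varepsilon$, Lemma 6 gives
$$
\omega\ge\varepsilon e^{-Nt}g\qquad(t\le t_1,\ y\le Y).
$$
Thus, for $t\le t_1$, we have $\omega>0$ when $y>0$, and $p=\omega_y>0$ at the zeros of $\tau$.

It remains to show that $t_1=T$. Suppose not. Near each point $(t_1,x,0)$, either $\omega>0$, or $\omega_y>0$ and $\tau\ge0$. By compactness, $\omega\ge0$ and hence $u\ge0$ for $y\le y_0$ and $t\le t_1+\delta$, with some $y_0,\delta>0$. For $y\ge y_0$, $u(t_1,\cdot,\cdot)$ has a positive lower bound, and $u$ is uniformly continuous. After decreasing $\delta$, we therefore have $u\ge0$ for $t\le t_1+\delta$. Lemma 6 applied to $-\omega$ contradicts the maximality of $t_1$. ∎

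**Lemma 7 (shear bounds).** *Let $u$ be attached and $p\ge0$. Let $V=\bar U$; if $U$ is steady, $V=U(x)$ is also allowed. Then*
$$
2\min\{t,\,x/\bar U\}\,\omega^2\le V^2-u^2. \tag{4}
$$
*If $\omega\le M$ at $x=0$, then $\omega^2\le\bar U^2+2M^2$ for $t\ge1$. If also $\omega\le M$ at $t=0$, then $\omega\le M$ everywhere.*

*Proof.* We have $0\le u\le V$ and $p+VV'\ge0$. Let $\theta(t,x)\ge0$ satisfy $\theta_t+u\theta_x\le1$, and put $F=2\theta\omega^2+u^2-V^2$. Then
$$
\mathcal LF=2(\theta_t+u\theta_x-1)\omega^2-4\theta\omega_y^2-2u(p+VV')\le0,\qquad F_y|_{y=0}=4\theta\tau p\ge0 .
$$
Take $\theta=(t^{-k}+(x/\bar U)^{-k})^{-1/k}$. It vanishes at $t=0$ and at $x=0$, and
$$
\theta_t+\bar U\theta_x=(\theta/t)^{k+1}+(\bar U\theta/x)^{k+1}\le1.
$$
Lemma 6 gives $F\le0$, and $k\to\infty$ gives (4).

For the second claim, apply Lemma 6 to $F-2M^2$ with $\theta=t/(1+t)$. For the third, apply it to $\omega-M$. ∎

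## 3. Proof of Theorem 2

Suppose $u$ is attached. Let $R'=[t_0,t_1]\times[x_0,x_1]\subset R$. Let $b\in C(R')\cap W^{1,1}(R')$ satisfy $0\le b<U$ and vanish at $t=t_1$ and at $x=x_1$. The function $\chi=(b-u)_+$ vanishes for large $y$, and
$$
\chi_t+(u\chi)_x+(v\chi)_y=\mathbf 1_{\{u<b\}}\,(b_t+ub_x+p-\omega_y).
$$
Integrate over $R'\times(0,\infty)$. Since $\int_{\{u<b\}}\omega_y\,dy=w(t,x,b)-\tau$ and $\tau\ge0$, we obtain
$$
\iint_{R'}w(t,x,b)\ \ge\ \iint\chi|_{t=t_0}\,dy\,dx+\iint u\chi|_{x=x_0}\,dy\,dt+\iint_{R'}\int_0^b(b_t+sb_x+p)\frac{ds}{w}. \tag{5}
$$

When $p\ge\mu$ on $R'$, we may take
$$
b=\min\bigl\{\mu(t_1-t),\ \sqrt{2\mu(x_1-x)}\bigr\}. \tag{6}
$$
To check that $b<U$, follow the trajectory $\dot x=U$ until it leaves $R'$. Along it, $U+\mu t$ and $U^2/2+\mu x$ are nonincreasing. It exits at $t=t_1$ or $x=x_1$ with $U>0$, which gives the claim. Moreover, $b_t+sb_x+\mu$ equals either $0$ or $\mu(1-s/b)$, so it is nonnegative for $0\le s\le b$.

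**Cases (a) and (c).** Suppose $p\ge\mu$ and $\omega\le M$ on $R'$, with $x_1-x_0=\ell$ and $t_1-t_0=\sqrt{2\ell/\mu}$. Use (6). Since $dy\ge ds/M$, the right side of (5) is at least
$$
\frac1M\left[\int\frac{b^2}2\Big|_{t_0}dx+\int\frac{b^3}6\Big|_{x_0}dt+\iint_{R'}\Bigl(bb_t+\frac{b^2b_x}2+\mu b\Bigr)\right]=\frac\mu M\iint_{R'}b .
$$
The left side is at most $M|R'|$. The mean of $b$ over $R'$ is
$$
\sqrt{2\mu\ell}\int_0^1(1-r)(1-r^2)\,dr=\tfrac5{12}\sqrt{2\mu\ell}.
$$
Therefore
$$
\mu^3\ell\le\tfrac{72}{25}M^4<3M^4. \tag{7}
$$
In case (a), take $t_0=x_0/\bar U$. By (4) we may take $M^2=\bar U^3/(2x_0)$, and (7) contradicts the hypothesis. In case (c), Lemma 7 gives $\omega\le M$ everywhere, and (7) fails for $t_0=x_0=0$ and $\ell=3M^4/\mu^3$.

**Case (b).** We may take $\mu=\min p$. Here $\bar U=U(0)$. Put $\beta=\sqrt{U^2-U(L)^2}$, so that $\beta'=-p/\beta$. Use (5) on $R$ with $b=\min\{\mu(T-t),\beta\}$. Again $b_t+sb_x+p\ge0$ for $s\le b$.

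For $L/\bar U\le t\le T-\bar U/\mu$ we have $b=\beta$, and (4) with $V=U$ gives
$$
\int_0^Lw(t,x,\beta)\,dx\le U(L)\sqrt{2\bar UL},
\qquad
\int_0^L\!\!\int_0^\beta p\Bigl(1-\frac s\beta\Bigr)\frac{ds}w\,dx\ge\frac1{\sqrt{2\bar U}}\int_0^L|U'|\,\beta\sqrt x\,dx .
$$
By hypothesis, the second bound exceeds the first by a fixed positive amount. By (4), the remaining times contribute at most a constant depending only on $U$ to the left side of (5). So (5) fails for large $T$.

**Case (d).** Use (5) and (6) on $R$. By (4),
$$
\iint(b_0-u_0)_+\le\frac{\bar U}{\sqrt2}\iint_R\min\{t,x/\bar U\}^{-1/2}
\le\frac{\bar U}{\sqrt2}\int_0^T\Bigl(\frac L{\sqrt t}+\bar U\sqrt t\Bigr)dt
=\bar U\sqrt{2T}\Bigl(L+\frac{\bar UT}3\Bigr),
$$
contrary to (d).

**Condition (2) implies (d).** Splitting the $y$-integral at the height where $u_0=b_0/2$ gives
$$
\int_0^\infty\frac{\partial_yu_0\,dy}{\sqrt{(\partial_yu_0)^2+u_0^2}}\le\frac2{b_0}\int_0^\infty(b_0-u_0)_+\,dy+\log\frac{2\bar U}{b_0}.
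$$
With $\gamma=\sup_x(L-x)^{3/2}/b_0(x)<\infty$, it follows that
$$
\mathcal G\le2\gamma\iint(b_0-u_0)_+ +\int_0^L(L-x)^{3/2}\log\frac{2\bar U}{b_0}\,dx .
$$
The last integral is finite, so a sufficiently large $\mathcal G$ forces (d). ∎

## 4. The steady envelope of long-lived attached solutions

In §§4–5 we assume the hypotheses of Theorem 3 and suppose that its conclusion is false. After translating time, there are attached solutions $u_n$ on $[-n,n]\times[0,L]$ that satisfy (3). Let $w_n$ be their Crocco functions.

Set $\mu=\min p>0$, $\Omega=\{0<x<L,\ 0<s<U(x)\}$, and
$$
\Phi(x,s)=\int_0^s\frac{r\,dr}{w^\circ(x,r)} .
$$
This is the stream function of $u^\circ$ at the height where $u^\circ=s$. Differentiating $\int_0^yu^\circ\,dy'=\Phi(x,u^\circ)$ in $x$ and using (1) gives
$$
\Phi_x=\frac{p^\circ}{w^\circ}-w^\circ_s,\qquad \Phi_s=\frac s{w^\circ}. \tag{8}
$$

### Crocco's equation and the wall flux

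Let $D=\partial_t+s\partial_x-p\partial_s$. For an attached solution, $\mathcal L\omega=0$ becomes $Dw=w^2w_{ss}$. Equivalently,
$$
(1/w)_t+s(1/w)_x+J[w]_s=0,\qquad J[w]:=w_s-\frac pw=\frac{u_t+uu_x}{\omega}+v. \tag{9}
$$

We claim that, for each fixed attached solution,
$$
w^2>\mu s\ \text{ for small } s>0,\qquad J[w]\to0\ \text{ as } s\to0, \tag{10}
$$
uniformly for $x\in[0,L]$ and $t$ in a compact subset of the open time interval.

Near the wall $\omega_y>\mu/2$. Since $(w^2)_s=2\omega_y$, the first assertion follows. We also get $\omega\ge\tau+\mu y/2$ and $u\le y\omega$ there. Since $u_t=y(\tau_t+o(1))$,
$$
|J[w]|\le\frac{y\,|\tau_t|}{\tau+\mu y/2}+o(1).
$$
Because $\tau\ge0$, we have $\tau_t=0$ at the zeros of $\tau$ at interior times. So $\tau$ has a positive lower bound on each compact set $\{|\tau_t|\ge\delta\}$, and the fraction tends to zero uniformly there. Elsewhere the fraction is at most $2\delta/\mu$. This proves (10).

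### An auxiliary subsolution

We have no uniform lower bound for the $w_n$. We replace it by including a fixed subsolution in the envelope.

Choose a nondecreasing $g\in C^2[0,\bar U^2]$ with $g(0)=0$, $g>0$ elsewhere, and $g(\bar U^2-s^2)\le w^\circ(0,s)$ for $0\le s<\bar U$. For example, integrate the positive nondecreasing function $r\mapsto\min\{w^\circ(0,s):\bar U^2-s^2\ge r\}$ twice from $0$, and divide by $\bar U^4$. Put
$$
\underline w(x,s)=\varepsilon\sqrt s\;g\bigl(U(x)^2-s^2\bigr).
$$
Since $D(U^2-s^2)=0$, we have $D\underline w=-p\underline w/(2s)$. Also $|\underline w\,\underline w_{ss}|\le C\varepsilon^2/s$. We fix $\varepsilon$ so small that $\varepsilon\sqrt{\bar U}\le1$ and
$$
D\underline w\le\underline w^2\underline w_{ss},\qquad \underline w^2\le\mu s,\qquad \underline w(0,s)\le w^\circ(0,s). \tag{11}
$$

**Proposition 8.** *There is a bounded measurable function $W$ on $\Omega$ with*
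$$
\underline w\le W\le\underline w+\sqrt{\bar U(U^2-s^2)/(2x)}, \tag{12}
$$
*such that $\Psi(x,s)=\int_0^sr\,dr/W(x,r)$ satisfies*
$$
\iint_\Omega\Bigl(\Psi\zeta_x+\frac pW\zeta+W\zeta_s\Bigr)+\int\Phi(0,s)\zeta(0,s)\,ds\le0 \tag{13}
$$
*for every nonnegative $\zeta\in C_c^1(\{0\le x<L,\ 0<s<U(x)\})$.*

In other words, $\Psi_x\ge p/W-W_s$ and $\Psi|_{x=0}\ge\Phi|_{x=0}$ in the weak sense.

*Proof.* **Step 1: finite maxima.** For $|t|\le1$, let $m$ be the maximum of $\underline w$ and a nonempty finite family of translates $w_n(t+r,x,s)$ with $|r|\le n-2$.

The function $m$ is locally Lipschitz and locally semiconvex in $s$. At almost every point it is differentiable, and twice differentiable in $s$. At such a point, a member of the family or $\underline w$ touches $m$ from below. By (9) and (11), $D(1/m)+m_{ss}\ge0$ there. The singular part of $m_{ss}$ is nonnegative, so
$$
(1/m)_t+s(1/m)_x+J[m]_s\ge0 \tag{14}
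$$
in distributions on $(-1,1)\times\Omega$.

By (10) and (11), $m>\underline w$ for small $s$. There $J[m]$ agrees almost everywhere with one of finitely many fluxes $J[w_n]$. Hence $J[m]\to0$ uniformly as $s\to0$.

Take $0\le\beta\in C_c^\infty(-1,1)$ with $\int\beta=1$, and let $\chi(x,s)=\int_s^\infty\zeta(x,r)\,dr$. On the support of $\chi$, $U^2-s^2$ is bounded below, so $1/m\le1/\underline w\le Cs^{-1/2}$.

Test (14) with $\beta\chi$ multiplied by cutoffs near $x=0$ and $s=0$. Remove the $x$-cutoff first, using continuity up to $x=0$ and the bound $m(t,0,s)\le w^\circ(0,s)$. Then remove the $s$-cutoff; its error tends to zero because $J[m]\to0$. After integrating the term $m_s\zeta$ by parts, we get
$$
\iiint\beta'\frac\chi m+\iiint\beta\Bigl(\frac{s\chi_x}m+\frac pm\zeta+m\zeta_s\Bigr)+\int\frac{s\,\chi(0,s)}{w^\circ(0,s)}\,ds\le0. \tag{15}
$$

**Step 2: the limit.** For $N\ge2$ and $|t|\le1$, set
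$$
m_N(t,x,s)=\sup\bigl\{\underline w(x,s),\ w_n(t+r,x,s):\ n\ge N,\ |r|\le n-N\bigr\}.
$$
These functions are uniformly bounded, by (3) and Lemma 7. Rational $r$ suffice, so $m_N$ is an increasing limit of finite maxima. By dominated convergence, $m_N$ satisfies (15).

The sequence $m_N$ is nonincreasing, and
$$
m_{N+1}(0,\cdot)\le m_N(t,\cdot)\le m_{N-1}(0,\cdot)\qquad(N\ge3).
$$
Its limit $W$ is therefore independent of $t$. It satisfies (12) by (4), and (15) by dominated convergence. The first term of (15) now vanishes, since $\int\beta'=0$. Fubini's theorem turns the remaining terms into (13). ∎

By (12), $\Psi_s\le C\sqrt s$ for $s\le U(L)/2$. In this range $\Psi$ is Lipschitz in $s$, uniformly in $x$, and
$$
0\le\Psi(x,s)\le Cs^{3/2}. \tag{16}
$$

## 5. Proof of Theorem 3

### Comparison with the envelope

We use an inequality of Kato type.

**Lemma 9.** *Let $Z,Z_s,f,k\in L^\infty_{\rm loc}$ on an open subset of the $(x,s)$-plane. Suppose $kZ_s\ge0$, and $Z_x\le f+k_s$ in distributions. Then*
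$$
(Z_+)_x\le f\,\mathbf 1_{\{Z>0\}}+(k\,\mathbf 1_{\{Z>0\}})_s .
$$

*Proof.* Let $H$ be smooth, bounded, nondecreasing and zero on $(-\infty,0]$, and let $G(z)=\int_0^zH$. Mollify the inequality and multiply by $H(Z^\epsilon)$:
$$
G(Z^\epsilon)_x\le H(Z^\epsilon)f^\epsilon+\bigl(H(Z^\epsilon)k^\epsilon\bigr)_s-H'(Z^\epsilon)Z^\epsilon_sk^\epsilon .
$$
As $\epsilon\to0$, the last term converges in $L^1_{\rm loc}$ to $-H'(Z)Z_sk\le0$. Drop it, and let $H\uparrow\mathbf 1_{(0,\infty)}$. ∎

Call a $C^1$ function $\tilde\Phi$ a *subsolution* if $\tilde\Phi_s=s/\tilde w$, with $\tilde w>0$ and $\tilde w_s$ continuous, and
$$
\tilde\Phi_x\le p/\tilde w-\tilde w_s .
$$
For such a function, $Z=\tilde\Phi-\Psi$ satisfies, by (13),
$$
Z_x\le\frac ps Z_s+(W-\tilde w)_s,\qquad (W-\tilde w)Z_s=\frac{s(W-\tilde w)^2}{W\tilde w}\ge0. \tag{17}
$$
Let $\phi\ge0$ be $C^1$, and suppose that $\{Z>0\}\cap\operatorname{supp}\phi$ stays away from the upper and lower edges of the domain. Lemma 9 then gives, in distributions in $x$,
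$$
\frac d{dx}\int Z_+\phi\,ds\le\int Z_+\Bigl(\phi_x-\frac ps\phi_s+\frac p{s^2}\phi\Bigr)ds+\int_{\{Z>0\}}(\tilde w-W)\phi_s\,ds. \tag{18}
$$
Below, $\phi_0$ is a smooth nondecreasing function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

**Lemma 10.** *Let $X\in C^2[0,x']$ and $A=X'$. Suppose $X(0)=0$, $X(x')<x_s$, $A(0)=1$, $A'\ge0$ and $A^3p^\circ(X)\le p$. Then*
$$
\Psi(x,s)\ge\Phi\bigl(X(x),s/A(x)\bigr)\quad\text{a.e. in }\Omega\cap\{x<x'\}.
$$

*Proof.* Since $A\ge1$,
$$
U^\circ(X(x))^2=U^\circ(0)^2-2\int_0^xAp^\circ(X)\ge U(x)^2,
$$
so the right side is defined. Fix $\delta>0$ and let $\tilde\Phi=\Phi(X,s/A)-\delta$. Then $\tilde w=A^2w^\circ(X,s/A)$. By (8) and $A'\ge0$,
$$
\tilde\Phi_x\le A\,\Phi_x(X,s/A)=\frac{A^3p^\circ(X)}{\tilde w}-\tilde w_s .
$$
Thus $\tilde\Phi$ is a subsolution.

Extend $Z$ and $W-\tilde w$ by zero to $x<0$, and extend $U$ by a constant. Since $\tilde\Phi(0,\cdot)\le\Phi(0,\cdot)$, (13) shows that (17) holds across $x=0$. Because of the shift $\delta$, there is $s_0>0$ such that $Z\le0$ for $s\le s_0$.

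Use (18) with $\phi=\phi_0((U^2-s^2)/\eta)$. For $x>0$ we have $\phi_x-\frac ps\phi_s=0$ and $\phi_s\le0$. Hence $(\tilde w-W)\phi_s\le W|\phi_s|$. By (12), $I_\eta(x)=\int Z_+\phi\,ds$ satisfies
$$
I_\eta'\le\frac{\max p}{s_0^2}\,I_\eta+\Bigl(g(2\eta)+\sqrt{\bar U\eta/x}\Bigr)\mathbf 1_{\{x>0\}},\qquad I_\eta=0\ \text{ for }x<0 .
$$
Gronwall's inequality gives $I_\eta\to0$ as $\eta\to0$, so $Z\le0$ a.e. Finally let $\delta\to0$. ∎

### Two opposite estimates near the wall

The profile $u=qy^2/2$ has Crocco function $\sqrt{2qs}$. Its stream function is
$$
B_q(s)=\int_0^s\frac{r\,dr}{\sqrt{2qr}}=\frac{\sqrt2}3\,\frac{s^{3/2}}{\sqrt q}.
$$
We show that $\Psi$ must come below such a profile, while $\Phi$ must come above one.

**Lemma 11.** *Let $p\ge q'>q>0$ on an interval $E\subset(0,L)$ of length $\ell$. If $a>0$ is small, depending only on $q,q',\ell$ and $U(L)$, then*
$$
\operatorname*{ess\,inf}_{x\in E}\Psi(x,a)\le B_q(a).
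$$

*Proof.* Write $E=(x_1-\ell,x_1)$ and $K=3B_q(a)/\ell$. Take $a\le U(L)/2$ so small that $K\sqrt{2qa}\le q'-q$. Suppose that $\Psi(x,a)\ge B_q(a)+3\delta$ a.e. on $E$, where $0<3\delta\le B_q(a)$.

On $E\times(s_0,a)$ define
$$
\tilde w=\sqrt{2q(s-s_0)},\qquad \tilde\Phi=\int_{s_0}^s\frac{r\,dr}{\tilde w(r)}+\delta-K(x_1-x).
$$
Choose $s_0>0$ so small that the integral up to $a$ is at most $B_q(a)+\delta$, and that $Cs_0^{3/2}<\delta$, with $C$ from (16). The function $\tilde\Phi$ is a subsolution, because
$$
p/\tilde w-\tilde w_s=(p-q)/\tilde w\ge K.
$$
Moreover, $Z=\tilde\Phi-\Psi$ is negative a.e. near $x=x_1-\ell$ and near $s=a$.

Use (18) with $\phi=\phi_0((s-s_0)/\eta)$. Now $\phi_s\ge0$, so $(\tilde w-W)\phi_s\le\tilde w\phi_s$. Therefore
$$
\frac d{dx}\int Z_+\phi\,ds\le\frac{\max p}{s_0^2}\int Z_+\phi\,ds+\sqrt{4q\eta}.
$$
Gronwall's inequality and $\eta\to0$ give $\Psi\ge\tilde\Phi$ a.e. Letting $(x,s)\to(x_1,s_0)$ and using (16), we find $Cs_0^{3/2}\ge\delta$, a contradiction. ∎

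**Lemma 12.** *Let $p^\circ\le q_0<q_1$ on $[x_s-h,x_s]$. For every sufficiently small $a>0$ there is $z\in(x_s-h,x_s)$ with $\Phi(z,a)>B_{q_1}(a)$.*

*Proof.* Fix $q\in(q_0,q_1)$ and put $K=2B_{q_1}(a)/h$. Take $a<\min U^\circ$ so small that $K\sqrt{(1+2q)a}<q-q_0$. Suppose that $\Phi(z,a)\le B_{q_1}(a)$ for all $z\in(x_s-h,x_s)$.

Let $\hat w=\sqrt{\sigma^2+2qs}$ and $\hat B(s)=\int_0^sr\,dr/\hat w$. Choose $\sigma\in(0,\sqrt a)$ so small that $\hat B(a)>B_{q_1}(a)$. For $x_1\in(x_s-h/2,x_s)$, consider
$$
F=\Phi(x,s)-\hat B(s)-K(x_1-x)\quad\text{on }[x_1-h/2,x_1]\times[0,a].
$$
We have $F\le0$ at $s=0$, at $s=a$ and at $x=x_1-h/2$.

At a positive maximum we would have $F_s=0$, $F_{ss}\le0$ and $F_x\ge0$. These mean $w^\circ=\hat w$, $w^\circ_s\ge\hat w_s=q/\hat w$ and $\Phi_x\ge-K$. But then (8) gives
$$
-K\le\Phi_x\le-(q-q_0)/\hat w<-K,
$$
which is impossible.

Hence $\Phi(x_1,s)\le\hat B(s)$. Dividing by $s^2$ and letting $s\to0$ gives $\tau^\circ(x_1)\ge\sigma$. Since $\sigma$ does not depend on $x_1$, this contradicts separation at $x_s$. ∎

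### Conclusion

Since $p^\circ(x_s)<p(x_s)$, there are $h>0$ and $0<q_0<q_1<q_2<q_3$ such that $x_0:=x_s-2h>0$ and
$$
p^\circ\le q_0,\qquad p\ge q_3\qquad\text{on }[x_0,x_s].
$$
Set $A_0=(q_2/q_1)^{1/3}$ and $\lambda_0=(A_0-1)/(12h^2)$. For $0\le\lambda\le\lambda_0$, let
$$
X_\lambda(x)=x+\lambda(x-x_0)_+^3 .
$$
As long as $X_\lambda(x)<x_s$, we have $1\le X_\lambda'\le A_0$ and $(X_\lambda')^3p^\circ(X_\lambda)\le p$. Indeed, for $x\le x_0$ the last inequality is $p^\circ\le p$, and for $x>x_0$ it follows from $A_0^3q_0<q_3$.

Apply Lemma 10 for rational $\lambda$, and use the continuity and monotonicity of $\Phi$ and the continuity of $\Psi$ in $s$. For almost every $x$, we obtain
$$
\Psi(x,s)\ge\Phi\bigl(X_\lambda(x),s/A_0\bigr) \tag{19}
$$
for all $s\in(0,U(x))$ and all $\lambda\in[0,\lambda_0]$ with $X_\lambda(x)<x_s$.

Put $\ell=\min\{h/2,\ \lambda_0(h/2)^3\}$. Take $a$ so small that Lemma 12 applies at level $a$, and Lemma 11 applies at level $A_0a$ with $(q,q')=(q_2,q_3)$. Let $z$ be given by Lemma 12.

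For each $x\in(z-\ell,z)$, the number $\lambda=(z-x)/(x-x_0)^3$ lies in $[0,\lambda_0]$ and satisfies $X_\lambda(x)=z$. By (19),
$$
\operatorname*{ess\,inf}_{z-\ell<x<z}\Psi(x,A_0a)\ge\Phi(z,a)>B_{q_1}(a)=B_{q_2}(A_0a).
$$
This contradicts Lemma 11 and proves Theorem 3. ∎

## 6. The thresholds

Only this section uses an outside result, namely the following steady theory.

> Let $p$ be smooth and positive on $[0,L]$, let $U(L)>0$, and let $u_1$ be an Oleinik profile. Then the steady problem with inflow $u_1$ has a solution that is $C^1$ and nondecreasing in $y$, with $\tau>0$, and with $u_y,u_{yy}$ continuous and bounded on compact $x$-intervals. Either it exists on all of $[0,L]$, or it exists on $[0,x_s)$ for some $x_s\le L$ and $\tau(x)\to0$ as $x\uparrow x_s$.

Existence is Oleinik's theorem [6, Theorem 2.1.1]. For monotonicity and the continuation alternative, see [8, §§2, 3.1 and 6], which builds on [5]; apply it after extending $p$ slightly beyond $L$.

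These are solutions in the sense of §1. They are smooth in the interior by parabolic regularity, and $\omega>0$ by the strong maximum principle. Dini's theorem gives $u\to U$ uniformly, and the bound on $u_{yy}$ then gives $\omega\to0$ uniformly.

**Proof of Corollary 4.** Let $\kappa_c$ be the infimum of the parameters for which the steady solution separates in $(0,L]$. If there are none, let $\kappa_c$ be the right endpoint. The first assertion is immediate.

If $\kappa>\kappa_c$, choose a separating parameter $\kappa'<\kappa$. Theorem 3 on $[0,x_s(\kappa')]$ bounds the lifespan of every attached solution with parameter $\kappa$ and inflow $u_1$. A steady attached solution would live forever, so the steady solution for $\kappa$ separates, with $x_s(\kappa)\le x_s(\kappa')$.

Thus $x_s(\cdot)$ is nonincreasing, and hence continuous outside a countable set. Let $\kappa$ be a point of continuity. If $\ell>x_s(\kappa)$, there is $\kappa'<\kappa$ with $x_s(\kappa')<\ell$, and Theorem 3 applies on $[0,\ell]$. If $\ell<x_s(\kappa)$, the steady solution has $\omega>0$ on $[0,\ell]$ for all time. ∎

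**Proof of Corollary 5.** All outer flows below have $U(0)=U_0$.

*Claim.* Let $0<p^\circ<p$ be smooth on $[0,L]$, with $U(L)>0$. Suppose that every Oleinik profile leads to separation in $(0,L]$ under $p^\circ$. Then attached solutions under $p$ have uniformly bounded lifespan, whatever their data.

To prove this, choose $x_0>0$ so small that, with $\lambda^2=L/(L-x_0)$,
$$
\lambda^2p^\circ\bigl(\lambda^2(x-x_0)\bigr)<p(x)\quad\text{on }[x_0,L]. \tag{20}
$$
By (4), every attached solution satisfies $\omega\le M:=(U_0^3/2x_0)^{1/2}$ at $x=x_0$ for $t\ge x_0/U_0$. Since $U(x_0)<U_0$, there is an Oleinik profile for $p^\circ$ with $u_1'\ge M$ wherever $u_1\le U(x_0)$. Let $u^\circ$ be the corresponding steady solution.

By the usual boundary-layer scaling [9], $u^\circ(\lambda^2(x-x_0),\lambda y)$ is a steady flow. Its pressure gradient is the left side of (20), and it separates in $(x_0,L]$. It satisfies the inflow comparison (3) at $x_0$. Theorem 3, applied on $[x_0,L]$ from time $x_0/U_0$, proves the claim.

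Now let $S$ be the set of $\kappa\in(0,\bar\kappa)$ for which every Oleinik profile leads to separation in $(0,L]$. As $\kappa\uparrow\bar\kappa$, the right side of the condition in Theorem 2(b) tends to zero, while the left side stays bounded below. So $S$ contains all $\kappa$ near $\bar\kappa$. Put $\kappa_*=\inf S<\bar\kappa$. The assertion for $\kappa<\kappa_*$ holds by definition, and the assertion for $\kappa>\kappa_*$ follows from the claim.

It remains to show that $\kappa_*>0$. Take a local Oleinik solution with constant positive pressure gradient, and stretch it by the scaling $u(\lambda^2x,\lambda y)$. This gives an attached steady solution on $[0,L]$ with some constant gradient $c>0$. By the claim, $\kappa\notin S$ whenever $\kappa\max p_1<c$. ∎
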